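\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\DL}{\mathrm{D}\Lambda}
\newcommand{\sn}{\widehat{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Shear modulus inclusions from local data]{Reconstruction of shear modulus inclusions from local data: stratified backgrounds and the limits of the monotonicity method}
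\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which backgrounds the monotonicity method of linear elastostatics finds inclusions in the shear modulus regardless of the first Lam\'e parameter. This was known for a constant background and pure traction data on the whole boundary. We prove it for every bounded measurable background that is layered or spherically symmetric. The data may be taken on an arbitrarily small boundary patch, with the rest of the boundary free or clamped. Conversely, no other real-analytic background has this property, and in a generic smooth background the method misses small inclusions altogether. The proofs use toroidal fields and a Hartogs-type estimate for divergence-free solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inverse problem of linear elastostatics asks for the Lam\'e parameters $\lambda$ and $\mu$ of a body $\Omega\subset\R^3$, given tractions and displacements on its boundary. Uniqueness for smooth parameters and full data has recently been proved in the preprints \cite{DD,OAI}. We are concerned with bounded measurable parameters and local data. Our goal is to locate the set where the shear modulus $\mu$ differs from a known background $\mu_0$, when $\lambda$ is unknown throughout the body. The tool is the \emph{monotonicity method} \cite{Geb,HU,TR}.

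Eberle and Harrach \cite{EH} brought this method to elastostatics, and Eberle-Blick, Garde and Hyv\"onen \cite{EGH} extended it to indefinite and extreme inclusions. Both works need the perturbations of $\lambda$ and $\mu$ to have locally the same sign. Eberle-Blick and Pohjola \cite{EP} separated $\mu$ from $\lambda$ for time-harmonic waves in a homogeneous background by using divergence-free solutions. The static case was then treated by Garde, Hyv\"onen and Pohjola \cite{GHP}, and this is the work closest to ours. Their test recovers the outer shape of $\supp(\mu-\mu_0)$ for arbitrary $\lambda$, provided that $\mu_0$ is constant and that the data come from the pure traction problem on all of $\p\Omega$. They identify the constant background as the main drawback of the result. They also observe that their probing fields, gradients of harmonic functions, cannot satisfy a Dirichlet condition on any part of the boundary.

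Two related uniqueness results restrict the unknown $\mu$ itself. It is constant in the partial data theorem of \cite{IUY}. In the axisymmetric case of \cite{CJLT}, it is determined on a solid of revolution, independently of $\lambda$, from divergence-free torsional fields. In our setting neither the body nor the inclusions have any symmetry.

We call a background \emph{stratified} if it is constant on parallel planes or on concentric spheres. Theorem~\ref{thm:outer} shows that the test of \cite{GHP} works for every stratified $\mu_0$, with no regularity beyond measurability. Any open patch of the boundary suffices for the measurements, and any part of the remaining boundary may be clamped. The statement about local data is new even for constant $\mu_0$.

One would like the same theorem for every smooth background. We show that this is false, and we identify the obstruction. If the test works for a smooth $\mu_0$, then $\mu_0$ is stratified in each component of $\{\nabla\mu_0\neq0\}$ (Theorem~\ref{thm:fail}). Hence, for real-analytic backgrounds and for smooth backgrounds whose critical points do not disconnect $\Omega$,
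\begin{center}
\emph{the test works if and only if the background is stratified}
\end{center}
(Corollary~\ref{cor:iff}). Two questions are not settled here. For smooth backgrounds whose critical points disconnect $\Omega$, our necessary and sufficient conditions do not quite meet. Also, the negative result concerns monotonicity tests and not uniqueness. We do not know whether some other method recovers the inclusions for a general $\mu_0$ and a merely bounded $\lambda$.

The positive results rest on two observations. First, the probing fields need only be \emph{asymptotically} divergence-free. This lets us use the duality argument for localized potentials \cite{Geb}, in which the unknown $\lambda$ turns into an arbitrary pressure. Second, in a stratified medium the normal component of the vorticity solves a scalar equation that contains no pressure. This is the classical decoupling of SH and toroidal motion in seismology \cite{AR}. For the negative result, we derive compatibility conditions for divergence-free solutions. They involve the Hessian of $1/\mu_0$, which also appears in the reduction of the Lam\'e system used in \cite{ER}. Unless $\mu_0$ is stratified, they force a nearly divergence-free solution to be controlled in a ball by its values on a surrounding ring, much as in Hartogs' phenomenon.

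Sections~\ref{sec:prelim} and~\ref{sec:forward} fix the notation and the forward problem, and Section~\ref{sec:main} states the results. The localized solutions are constructed in Section~\ref{sec:loc} and applied in Section~\ref{sec:tests}. Section~\ref{sec:fail} deals with backgrounds that are not stratified.

\section{Preliminaries}\label{sec:prelim}

We write $A:B$ for the Frobenius product, $\sn u=\frac12(\nabla u+\nabla u^\top)$ for the strain, and $\norm{\cdot}_E$ for the $L^2(E)$-norm of a scalar, vector or matrix field. Repeated indices are summed. Dot and cross products are extended bilinearly to $\mathbb C^3$. The letter $K$ denotes positive constants that may change from line to line. The set $L^\infty_+$ consists of the $L^\infty$-functions with positive essential infimum, and $\mathcal R$ is the space of rigid motions $x\mapsto\omega\times x+\eta$.

We use two standard estimates. The first is Korn's inequality on a bounded Lipschitz domain $O$: on every closed subspace of $H^1(O)^3$ that meets $\mathcal R$ only in $0$, one has $\norm{u}_{H^1(O)}\le K\norm{\sn u}_O$ \cite[Chapter~I]{OSY}. The second is interior regularity for an elliptic system $P$ of order $d$ with smooth coefficients \cite[Chapter~5]{Tay}: for balls $B_1\Subset B_2$ and integers $s,k$,
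\begin{equation}\label{eq:interior}
\norm{u}_{H^{s+d}(B_1)}\le K\bigl(\norm{Pu}_{H^s(B_2)}+\norm{u}_{H^{-k}(B_2)}\bigr).
\end{equation}

\begin{defn}
A function $\mu_0\in L^\infty_+(O)$ is \emph{stratified} in the open set $O$ if $N\times\nabla\mu_0=0$ in $O$ in the sense of distributions. Here $N$ is either a constant unit vector (\emph{planar case}) or $N(x)=x-c$ for some $c\in\R^3$ (\emph{spherical case}).
\end{defn}

Put $\rho=N\cdot x$ in the planar case and $\rho=\abs{x-c}$ in the spherical case. Away from $c$, the condition says that locally $\mu_0=\sigma(\rho)$ for a measurable profile $\sigma$. Constants, laminates and spherically layered bodies are examples. The center $c$ may lie inside the body.

\section{The traction problem with local data}\label{sec:forward}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. The measurements are made on a non-empty relatively open set $\Gamma\subseteq\p\Omega$, along which the boundary is assumed to be $C^1$. The body is clamped on a relatively open, possibly empty, set $\GD\subseteq\p\Omega\setminus\Gamma$, and the rest of the boundary is traction-free. With $\inner{\cdot,\cdot}$ the inner product of $L^2(\Gamma)^3$, set
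\begin{gather*}
\mathcal V=\{v\in H^1(\Omega)^3: v|_{\GD}=0\},\qquad \mathcal R_0=\mathcal R\cap\mathcal V,\\
\mathcal G=\{g\in L^2(\Gamma)^3:\inner{g,r}=0\text{ for all }r\in\mathcal R_0\}.
\end{gather*}
For $h,k\in L^\infty(\Omega)$, let
\[
b_{h,k}(u,v)=\int_\Omega h\,(\nabla\cdot u)(\nabla\cdot v)+2k\,\sn u:\sn v\di x .
\]
If $\lambda,\mu\in L^\infty_+(\Omega)$, then $b_{\lambda,\mu}$ is coercive on $\mathcal V/\mathcal R_0$ by Korn's inequality. Hence each $g\in\mathcal G$ determines a displacement $u\in\mathcal V$, unique modulo $\mathcal R_0$, with
\begin{equation}\label{eq:weak}
b_{\lambda,\mu}(u,v)=\inner{g,v}\quad\text{for all }v\in\mathcal V.
\end{equation}
The setting of \cite{GHP} corresponds to $\Gamma=\p\Omega$ and $\GD=\emptyset$.

\subsection{The local ND map and its properties}

The local Neumann-to-Dirichlet (ND) map $\Lambda_{\lambda,\mu}$ sends $g\in\mathcal G$ to the orthogonal projection of $u|_\Gamma$ onto $\mathcal G$. It is self-adjoint, and operator inequalities are meant in the sense of quadratic forms on $\mathcal G$.

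Given a reference pair $(\lambda_0,\mu_0)$, we write $u_g$ for the corresponding solution of \eqref{eq:weak} and abbreviate $\Lambda_0=\Lambda_{\lambda_0,\mu_0}$ and $\Lambda=\Lambda_{\lambda,\mu}$. The linearization at the reference pair is defined by
\[
\inner{\DL[h,k]f,g}=-b_{h,k}(u_f,u_g),\qquad f,g\in\mathcal G.
\]
It decreases when $h$ or $k$ increases. The following inequalities are those of \cite{EH}; we recall the proof to cover our boundary conditions.

\begin{lem}\label{lem:mono}
For $\lambda_0,\mu_0,\lambda,\mu\in L^\infty_+(\Omega)$,
\[
\DL[\lambda-\lambda_0,\mu-\mu_0]\le\Lambda-\Lambda_0\le
\DL\bigl[\tfrac{\lambda_0}{\lambda}(\lambda-\lambda_0),\tfrac{\mu_0}{\mu}(\mu-\mu_0)\bigr].
\]
\end{lem}

\begin{proof}
We have $\inner{\Lambda_0g,g}=b_{\lambda_0,\mu_0}(u_g,u_g)$ and
\[
\inner{\Lambda g,g}=\max_{v\in\mathcal V}\bigl(2b_{\lambda_0,\mu_0}(u_g,v)-b_{\lambda,\mu}(v,v)\bigr).
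\]
The choice $v=u_g$ gives the lower bound. Completing squares under the integral shows that the maximum is at most $b_{\lambda_0^2/\lambda,\,\mu_0^2/\mu}(u_g,u_g)$, which gives the upper bound.
\end{proof}

\section{Main results}\label{sec:main}

From now on $\mu_0\in L^\infty_+(\Omega)$ is the known background, $\lambda_0>0$ is a freely chosen constant, and $\lambda,\mu\in L^\infty_+(\Omega)$ are unknown. The inclusions form the essential support
\[
D=\supp(\mu-\mu_0),
\]
which we assume to be a compact subset of $\Omega$. We fix positive constants such that
\begin{equation}\label{eq:bounds}
\alpha_\lambda\le\lambda\le\beta_\lambda,\qquad \alpha_\mu\le\mu\le\beta_\mu,\qquad \alpha_\mu\le\mu_0\le\beta_\mu .
\end{equation}

\begin{defn}
An \emph{access region} is a connected open set $U\subseteq\Omega$ that contains $B_0\cap\Omega$ for some ball $B_0$ centered on $\Gamma$. The \emph{outer shape} $D^\bullet$ is the set of points of $\Omega$ that lie in no access region disjoint from $D$.
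\end{defn}

The reconstruction results follow from a localization theorem.

\begin{thm}\label{thm:loc}
Let $U$ be an access region in which $\mu_0$ is stratified, and let $E\subseteq U$ have positive measure. Then there are $g_j\in\mathcal G$ such that the background solutions $u_j=u_{g_j}$ satisfy
\[
\norm{\nabla\cdot u_j}_\Omega\to0,\qquad \norm{\sn u_j}_{\Omega\setminus U}\to0,\qquad \norm{\sn u_j}_E\to\infty .
\]
\end{thm}

\begin{proof}
See Section~\ref{sec:loc}.
\end{proof}

\subsection{Outer approach}

Let $\mathcal A$ be the family of compact sets $C\subset\Omega$ for which $\Omega\setminus C$ is connected. If $\p\Omega$ is connected, then $D^\bullet$ is the smallest member of $\mathcal A$ that contains $D$. We use the test operators of \cite{GHP}, now with a variable $\mu_0$:
\begin{align*}
\DL_C^+&=\DL\bigl[(\beta_\lambda-\lambda_0)\chi_\Omega,\ (\beta_\mu-\mu_0)\chi_C\bigr],\\
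\DL_C^-&=\DL\bigl[\tfrac{\lambda_0}{\alpha_\lambda}(\alpha_\lambda-\lambda_0)\chi_\Omega,\ \tfrac{\mu_0}{\alpha_\mu}(\alpha_\mu-\mu_0)\chi_C\bigr].
\end{align*}
As usual in the outer approach, a local definiteness condition is needed.

\begin{assumption}\label{ass:def}
Every access region that meets $D$ contains an access region that meets $D$ and in which either $\mu\ge\mu_0$ a.e.\ or $\mu\le\mu_0$ a.e.
\end{assumption}

This is the property for which \cite[Assumption~4.4]{GHP} is invoked in that paper, except that we do not ask for a ball on which $\abs{\mu-\mu_0}$ is bounded away from zero. It holds if every point of $\Omega\cap\p D^\bullet$ has a neighborhood in which $\mu-\mu_0$ does not change sign. Indeed, if the access region $U$ meets $D$, take a component of $U\setminus D$ that is an access region. It has a boundary point $x\in U\cap D\cap\p D^\bullet$, and we add to it a small ball around $x$. When $D^\bullet$ has a Lipschitz boundary, $x$ can be replaced by any nearby point of $\p D^\bullet$, so a dense set of such points is enough.

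\begin{thm}\label{thm:outer}
Let $\mu_0$ be stratified in $\Omega$ and let Assumption~\ref{ass:def} hold. For $C\in\mathcal A$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $D\subseteq C$;
\item $\DL_C^-\ge\Lambda-\Lambda_0\ge\DL_C^+$;
\item $-t\,\DL[\chi_\Omega,\chi_C]\ge\Lambda-\Lambda_0\ge t\,\DL[\chi_\Omega,\chi_C]$ for some $t>0$.
\end{enumerate}
The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} need neither hypothesis and hold for every measurable $C \subseteq \Omega$.
\end{thm}

\begin{proof}
See Section~\ref{sec:tests}.
\end{proof}

\begin{rem}
If $\p\Omega$ is connected, $D^\bullet$ is therefore the intersection of all $C\in\mathcal A$ that satisfy (ii). The same is true for (iii), which requires no knowledge of the bounds \eqref{eq:bounds}.
\end{rem}

\subsection{Inner approach}

The tests of \cite[Propositions~4.8 and~4.9]{GHP} extend in the same way.

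\begin{prop}\label{prop:inner}
Let $\mu_0$ be stratified in $\Omega$, let $B\subseteq\Omega$ be open, and let $c_0>0$.
\begin{enumerate}[\rm(a)]
\item If $\mu-\mu_0\ge c_0$ in $D$, then
\[
B\subseteq D\ \Rightarrow\ \Lambda-\Lambda_0\le\DL\bigl[\tfrac{\lambda_0}{\alpha_\lambda}(\alpha_\lambda-\lambda_0)\chi_\Omega,\ c_0\tfrac{\mu_0}{\beta_\mu}\chi_B\bigr]\ \Rightarrow\ B\subseteq D^\bullet .
\]
\item If $\mu-\mu_0\le-c_0$ in $D$, then
\[
B\subseteq D\ \Rightarrow\ \Lambda-\Lambda_0\ge\DL\bigl[(\beta_\lambda-\lambda_0)\chi_\Omega,\ -c_0\chi_B\bigr]\ \Rightarrow\ B\subseteq D^\bullet .
\]
\end{enumerate}
\end{prop}

\begin{proof}
See Section~\ref{sec:tests}.
\end{proof}

\subsection{Necessity of stratification}

The next theorem holds for every choice of $\Gamma$ and $\GD$, and in particular for full data.

\begin{thm}\label{thm:fail}
Let $\mu_0$ be smooth in an open set $O\subseteq\Omega$. Suppose that it is not stratified in some component of $\{x\in O:\nabla\mu_0(x)\ne0\}$. Then $O$ contains a closed ball $B$ and two solid tori $C_1,C_2\in\mathcal A$, all three pairwise disjoint, such that the following hold for $C=C_1$ and for $C=C_2$.
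\begin{enumerate}[\rm(a)]
\item There is a constant $K$ such that
\begin{equation}\label{eq:noloc}
\sup_B\abs{\sn u_g}^2\le K\bigl(\norm{\nabla\cdot u_g}_\Omega^2+\norm{\sn u_g}_C^2\bigr)\quad\text{for all }g\in\mathcal G.
\end{equation}
Condition {\rm(iii)} of Theorem~\ref{thm:outer} holds whenever $D\subseteq B$.
\item For every $\delta>0$ there is $\varepsilon>0$, independent of $\lambda$ and $\mu$ obeying \eqref{eq:bounds}, such that condition {\rm(ii)} holds whenever
\[
D\subseteq B,\quad\norm{\mu-\mu_0}_{L^1(\Omega)}\le\varepsilon,\quad
\alpha_\lambda+\delta\le\lambda\le\beta_\lambda-\delta,\quad
\alpha_\mu+\delta\le\mu_0\le\beta_\mu-\delta .
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{sec:fail}.
\end{proof}

Two disjoint sets thus pass the test. The reconstruction is empty for all sufficiently small or sufficiently weak inclusions in $B$.

\begin{cor}\label{cor:iff}
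Let $\mu_0\in L^\infty_+(\Omega)$ be real-analytic, or smooth with $\{\nabla\mu_0\ne0\}$ connected. Let $\alpha_\lambda<\beta_\lambda$ and $\alpha_\mu<\inf\mu_0\le\sup\mu_0<\beta_\mu$. Then the following are equivalent:
\begin{enumerate}[\rm(a)]
\item conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:outer} are equivalent for all $C\in\mathcal A$ and all $\lambda,\mu$ satisfying \eqref{eq:bounds} and Assumption~\ref{ass:def};
\item $\mu_0$ is stratified in $\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:outer} gives (b)$\Rightarrow$(a). Assume (a). Then $\mu_0$ is stratified in every component of $\{\nabla\mu_0\ne0\}$. Otherwise Theorem~\ref{thm:fail}(b), with $\lambda=(\alpha_\lambda+\beta_\lambda)/2$ and $\mu=\mu_0+s\chi_B$ for a small $s>0$, would contradict (a). If there is no component, $\mu_0$ is constant. If there is exactly one, the identity $N\times\nabla\mu_0=0$ extends trivially to the critical points. If $\mu_0$ is analytic, it extends from any one component to $\Omega$.
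\end{proof}

\begin{rem}
The Hessian of a smooth stratified function has a repeated eigenvalue. Theorem~\ref{thm:fail} therefore applies as soon as the Hessian of $1/\mu_0$ has three distinct eigenvalues at a single point. This condition is open and dense among positive functions in $C^\infty(\overline\Omega)$. An example is $\mu_0=(1+sx_1^2+2sx_2^2)^{-1}$ for any $s>0$.
\end{rem}

\section{Toroidal fields and localization}\label{sec:loc}

We choose coordinates so that either $N=e_3$, in which case we put $\kappa=0$, or $N=x$, in which case we put $\kappa=1$. In the spherical case all open sets in Sections~\ref{sec:tor} and~\ref{sec:ucp} are assumed to omit the origin. Let
\[
L=N\times\nabla,\qquad L_j=\epsilon_{jab}N_a\p_b .
\]
The vector fields $L_j$ generate a group $\mathsf G$, consisting of the horizontal translations or of the rotations about the origin. If $\mu_0$ is stratified in $O$ and $O'\Subset O$, then $\mu_0\circ\gamma=\mu_0$ in $O'$ for all $\gamma\in\mathsf G$ near the identity.

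\subsection{Toroidal fields}\label{sec:tor}

For a scalar $\varphi$, the \emph{toroidal field} $L\varphi$ is divergence-free. For a vector field $w$ we have $L\cdot w=N\cdot(\nabla\times w)$. Define
\[
\mathfrak a(\psi,\varphi)=\int\mu_0\Bigl(\nabla\psi\cdot\nabla\varphi-\kappa\,\nabla\cdot\frac{\psi\varphi\,x}{\abs x^2}\Bigr)\di x .
\]

\begin{lem}\label{lem:inter}
Let $\mu_0$ be stratified in $O$. Suppose that $w$, $L\cdot w$, $\varphi$ and $L\varphi$ are in $H^1_{\mathrm{loc}}(O)$ and that $\varphi$ has compact support. Then
\[
\int2\mu_0\,\sn w:\sn(L\varphi)\di x=-\mathfrak a(L\cdot w,\varphi).
\]
\end{lem}

\begin{proof}
Convolution with a radial mollifier commutes with each $L_j$. We may therefore assume that $w$, $\varphi$ and $\mu_0$ are smooth. Put $\omega=\nabla\times w$ and $\psi=L\cdot w$. From $\p_iL_j=L_j\p_i+\kappa\epsilon_{jib}\p_b$ we get
\[
\p_iL_j\varphi+\p_jL_i\varphi=L_j\p_i\varphi+L_i\p_j\varphi,\qquad L_j\p_iw_j=\p_i\psi-\kappa\omega_i .
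\]
Moreover $L_i\p_i=0$, each $L_j$ is skew-adjoint, and $L_j\mu_0=0$. Hence
\[
\int2\mu_0\,\sn w:\sn(L\varphi)\di x=\int\mu_0\,\p_iw_j\,(L_j\p_i\varphi+L_i\p_j\varphi)\di x=-\int\mu_0(\nabla\psi-\kappa\omega)\cdot\nabla\varphi\di x .
\]
This is the claim if $\kappa=0$. If $\kappa=1$, write $\omega=\omega_T+\psi x/\abs x^2$. Then $\omega_T\cdot x=0$, so $\omega_T\cdot\nabla\mu_0=0$. Also $\nabla\cdot\omega_T=-\nabla\cdot(\psi x/\abs x^2)$. Integrating the term with $\omega_T$ by parts gives
\[
\int\mu_0\,\omega\cdot\nabla\varphi\di x=\int\mu_0\,\nabla\cdot\frac{\psi\varphi\,x}{\abs x^2}\di x . \qedhere
\]
\end{proof}

We call $\psi\in H^1_{\mathrm{loc}}(O)$ an \emph{$\mathfrak a$-solution} if $\mathfrak a(\psi,\varphi)=0$ for all compactly supported $\varphi\in H^1(O)$. Where $\mu_0=\sigma(\rho)$, this is the weak form of
\begin{equation}\label{eq:ode}
\p_\rho(a_1\p_\rho h)+a_2Ah=0,\qquad A=L_jL_j+2\kappa,
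\end{equation}
with
\[
(h,a_1,a_2)=(\psi,\sigma,\sigma)\ \text{ if }\kappa=0,\qquad (h,a_1,a_2)=(\psi/\rho,\ \rho^4\sigma,\ \rho^2\sigma)\ \text{ if }\kappa=1 .
\]
Here $L_jL_j$ is the Laplacian of the horizontal plane or of the unit sphere. For $\kappa=1$, one checks \eqref{eq:ode} by inserting $\psi=\rho h$ and $\varphi=\rho k$. The form $\mathfrak a$ becomes the integral of $\sigma\rho^2(\rho^2\p_\rho h\,\p_\rho k+Lh\cdot Lk-2hk)$ with respect to $\rho$ and the surface measure of the unit sphere.

\begin{lem}\label{lem:explicit}
Let $\mu_0$ be stratified in $O$. In a small ball around any point of $O$ there is an $\mathfrak a$-solution $\phi$ such that $\phi$ and $L\phi$ are Lipschitz and $\sn(L\phi)\ne0$ a.e.
\end{lem}

\begin{proof}
If $\kappa=0$, take $\phi=x_1x_2$, for which $L\phi=(-x_1,x_2,0)$. If $\kappa=1$, let $f$ be a positive Lipschitz solution of $(\rho^4\sigma f')'=4\rho^2\sigma f$ on a short interval, and take $\phi=f(\rho)x_1x_2/\rho$. Since $A(x_1x_2)=-4x_1x_2$, this solves \eqref{eq:ode}, and
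\[
L\phi=\rho^{-1}f(\rho)\,(-x_1x_3,\ x_2x_3,\ x_1^2-x_2^2).
\]
With $t=(-x_2,x_1,0)$, which is orthogonal to $x$, we obtain
\[
t\cdot\sn(L\phi)\,t=\rho^{-1}f(\rho)\,x_3(x_1^2-x_2^2)\ne0\quad\text{a.e.}\qedhere
\]
\end{proof}

\subsection{Unique continuation}\label{sec:ucp}

Since the profile is only measurable, the usual theorems for Lipschitz coefficients do not apply. We use analyticity along the layers and the iteration familiar from the Cauchy--Kovalevskaya theorem.

\begin{lem}\label{lem:ucp}
Let $\mu_0$ be stratified in a connected open set $O$. An $\mathfrak a$-solution in $O$ that vanishes on a non-empty open subset vanishes identically.
\end{lem}

\begin{proof}
Let $B_s\subset B_t$ be concentric balls, of radii $s<t$, inside a fixed compact subset of $O$. Every $\mathfrak a$-solution satisfies Caccioppoli's inequality
\[
\norm{\nabla\psi}_{B_s}\le K(t-s)^{-1}\norm\psi_{B_t}.
\]
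The difference quotients of $\psi$ along the flow of $L_j$ are $\mathfrak a$-solutions. They are bounded in $L^2_{\mathrm{loc}}$, and hence in $H^1_{\mathrm{loc}}$. Thus $L_j\psi$ is again an $\mathfrak a$-solution. Applying Caccioppoli's inequality $n$ times with equally spaced radii, and using $n^n\le e^nn!$, we find for each $O'\Subset O$ that
\begin{equation}\label{eq:analytic}
\norm{L_{j_1}\cdots L_{j_n}\psi}_{O'}\le K^{n+1}n!\qquad\text{for all }n\text{ and }j_1,\dots,j_n .
\end{equation}
Let $Z$ be the open set of points near which $\psi$ vanishes, and let $x\in Z$.

\emph{Along the layers.} Let $(\gamma_s)$ be a one-parameter subgroup of $\mathsf G$ with $\gamma_sx\in O$ for $0\le s\le s_0$. For a small ball $B$ around $x$, the map $s\mapsto\psi\circ\gamma_s\in L^2(B)$ is real-analytic on $[0,s_0]$ by \eqref{eq:analytic}. It vanishes for small $s$, so $\gamma_{s_0}x\in Z$.

\emph{Across the layers.} Take a compact segment in $O$ that starts at $x$ and is normal to the layers, say with $\rho$ increasing along it. The other direction is handled in the same way. Surround the segment by a cylinder $I\times\Sigma\Subset O$, where $I$ is an interval of values of $\rho$ and $\Sigma$ is a small disc or spherical cap. Choose the cylinder so that $\psi$ vanishes near its lower end.

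Regard $h_n=A^nh$ as a function of $\rho\in I$ with values in $L^2(\Sigma)$. By \eqref{eq:ode} and \eqref{eq:analytic},
\[
(a_1h_n')'=-a_2h_{n+1},\qquad\norm{h_n}_{L^2(I\times\Sigma)}\le K^{2n+1}(2n)!.
\]
Suppose that $h=0$ for $\rho<\rho_0$, where $\rho_0 \in I$. Then the same holds for all $h_n$, so $h=J^nh_n$ for $\rho>\rho_0$, where
\[
Jf(\rho)=-\int_{\rho_0}^\rho\frac1{a_1(s)}\int_{\rho_0}^sa_2(\tau)f(\tau)\di\tau\di s .
\]
On $L^2((\rho_0,\rho_0+\delta)\times\Sigma)$ we have $\norm{J^n}\le(K'\delta)^{2n}/(2n)!$, with $K'$ depending only on the bounds of $a_1$ and $a_2$. Letting $n\to\infty$ shows that $h=0$ for $\rho<\rho_0+\delta$ in $I$ whenever $KK'\delta<1$. The step $\delta$ does not depend on $\rho_0$, so the whole segment lies in $Z$.

Each point of $O$ can be joined to all nearby points by a normal segment and an arc of the first kind. Hence $Z$ is closed in $O$, and $Z=O$.
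\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

\emph{Step 1: extension across $\Gamma$.} Consider the part of $\Gamma$ inside the ball $B_0$ from the definition of an access region, with the origin removed if $\kappa=1$. Either it is somewhere transversal to the level surfaces of $\rho$, or it is locally contained in one of them. In both cases we find a neighborhood $W$ of one of its points such that $W\cap\Omega\subseteq U$ and $W\cap\p\Omega\subseteq\Gamma$, and such that $W$ is a cube and $W\cap\Omega$ a half-cube in $C^1$-coordinates, one of which is $\rho$. Then $\mu_0=\sigma(\rho)$ in $W\cap\Omega$. We extend $\sigma$ by $1$ where it is not yet defined and use this formula in all of $W$.

Let $\widetilde U=U\cup W$, with the origin removed if $\kappa=1$. This set is open and connected, and $\mu_0$ is stratified in it.

Choose a density point of $E$ in $\widetilde U$. By Lemma~\ref{lem:explicit}, there are concentric open balls $B\Subset B'\Subset B''\Subset\widetilde U\cap\Omega$ around it and an $\mathfrak a$-solution $\phi$ in $B''$ with $\sn(L\phi)\ne0$ a.e. We replace $E$ by $E\cap B$ and put
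\[
F=\chi_E\,\sn(L\phi),\qquad\text{so that}\qquad\int F:\sn(L\phi)\di x>0 .
\]

\emph{Step 2: duality.} Suppose that the theorem fails. By scaling, there is then a constant $K$ with
\[
\norm{\sn u_g}_E\le K\bigl(\norm{\nabla\cdot u_g}_\Omega+\norm{\sn u_g}_{\Omega\setminus U}\bigr)\quad\text{for all }g\in\mathcal G.
\]
The Hahn--Banach theorem gives $q\in L^2(\Omega)$ and a matrix field $F'\in L^2(\Omega)^{3\times3}$, vanishing in $U$, such that
\[
\int_\Omega(F-F'-qI):\sn u_g\di x=0\quad\text{for all }g\in\mathcal G.
\]
Let $w\in\mathcal V$ solve
\[
b_{\lambda_0,\mu_0}(w,v)=\int_\Omega(F-F'-qI):\sn v\di x\quad\text{for all }v\in\mathcal V.
\]
The choice $v=u_g$ shows that $\inner{g,w}=0$ for all $g\in\mathcal G$. After subtracting an element of $\mathcal R_0$, we thus have $w|_\Gamma=0$. The extension of $w$ by zero to $W\setminus\Omega$ belongs to $H^1(\widetilde U)^3$.

Let $v\in H^1(\widetilde U)^3$ be divergence-free and compactly supported in $\widetilde U$. It defines an element of $\mathcal V$, and the terms containing $\lambda_0$, $q$ and $F'$ vanish. Therefore
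\begin{equation}\label{eq:dual}
\int_{\widetilde U}2\mu_0\,\sn w:\sn v\di x=\int_{\widetilde U}F:\sn v\di x .
\end{equation}

\emph{Step 3: smoothing along the layers.} Fix a connected open set $O\Subset\widetilde U$ that contains $\overline{B''}$ and a closed ball in $W\setminus\overline\Omega$. Let $\eta$ be a smooth probability density on $\mathsf G$, with respect to Haar measure, supported close to the identity. With $R_\gamma$ the linear part of $\gamma$, define in $O$
\[
w_\eta=\int_{\mathsf G}\eta(\gamma)\,R_\gamma^\top(w\circ\gamma)\di\gamma,\qquad
F_\eta=\int_{\mathsf G}\eta(\gamma)\,R_\gamma^\top(F\circ\gamma)R_\gamma\di\gamma .
\]
By the invariance of $\mu_0$, the pair $(w_\eta,F_\eta)$ satisfies \eqref{eq:dual} for divergence-free $v$ with compact support in $O$. If the support of $\eta$ is small enough, $F_\eta$ is supported in $B'$ and $w_\eta$ vanishes in a ball outside $\overline\Omega$.

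Each component of $w_\eta$ is a sum of functions $\int\widetilde\eta(\gamma)\,w_i\circ\gamma\di\gamma$ with $\widetilde\eta\in C_c^\infty(\mathsf G)$. By the invariance of Haar measure, applying $L_j$ to such a function only differentiates $\widetilde\eta$. Hence $\psi=L\cdot w_\eta$ belongs to $H^1(O)$. Taking $v=L\varphi$ and using Lemma~\ref{lem:inter}, we obtain
\begin{equation}\label{eq:scalar}
-\mathfrak a(\psi,\varphi)=\int F_\eta:\sn(L\varphi)\di x
\end{equation}
for all $\varphi$ with compact support in $O$ such that $\varphi$ and $L\varphi$ are in $H^1$.

\emph{Step 4: contradiction.} By \eqref{eq:scalar}, $\psi$ is an $\mathfrak a$-solution in the connected set $O\setminus\overline{B'}$. It vanishes in a ball, so by Lemma~\ref{lem:ucp} it is supported in $\overline{B'}$. Take $\varphi=\chi\phi$ in \eqref{eq:scalar}, where $\chi\in C_c^\infty(B'')$ equals $1$ near $\overline{B'}$. Since $\phi$ is an $\mathfrak a$-solution in $B''$ and $\mathfrak a$ is symmetric,
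\[
\int F_\eta:\sn(L\phi)\di x=-\mathfrak a(\psi,\phi)=0 .
\]
As the support of $\eta$ shrinks to the identity, $F_\eta\to F$ in $L^2$. This contradicts Step~1.\hfill$\Box$

\section{Proofs of Theorem~\ref{thm:outer} and Proposition~\ref{prop:inner}}\label{sec:tests}

\textbf{Proof of Theorem~\ref{thm:outer}.} If $D\subseteq C$, then
\begin{align*}
\lambda-\lambda_0&\le\beta_\lambda-\lambda_0,&\mu-\mu_0&\le(\beta_\mu-\mu_0)\chi_C,\\
\tfrac{\lambda_0}\lambda(\lambda-\lambda_0)&\ge\tfrac{\lambda_0}{\alpha_\lambda}(\alpha_\lambda-\lambda_0),&
\tfrac{\mu_0}\mu(\mu-\mu_0)&\ge\tfrac{\mu_0}{\alpha_\mu}(\alpha_\mu-\mu_0)\chi_C ,
\end{align*}
so (ii) follows from Lemma~\ref{lem:mono}. Condition (ii) implies (iii) for every $t$ that exceeds the sup-norms of the four coefficients in $\DL_C^\pm$.

Suppose now that $D\not\subseteq C$. Then $\Omega\setminus C$ is an access region that meets $D$. By Assumption~\ref{ass:def} it contains an access region $U$ that meets $D$ and in which $\mu-\mu_0$ has one sign. For some $s>0$, the set $E=\{x\in U:\abs{\mu-\mu_0}\ge s\}$ has positive measure. Take $g_j$ and $u_j$ from Theorem~\ref{thm:loc}, so that
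\[
S_j=\norm{\nabla\cdot u_j}_\Omega^2+\norm{\sn u_j}_{\Omega\setminus U}^2\to0 .
\]
Since $C\subseteq\Omega\setminus U$, we have $\inner{\DL[\chi_\Omega,\chi_C]g_j,g_j}\to0$. On the other hand, Lemma~\ref{lem:mono} gives
\begin{align*}
\inner{(\Lambda-\Lambda_0)g_j,g_j}&\le KS_j-2s\tfrac{\alpha_\mu}{\beta_\mu}\norm{\sn u_j}_E^2\to-\infty&&\text{if }\mu\ge\mu_0\text{ in }U,\\
\inner{(\Lambda-\Lambda_0)g_j,g_j}&\ge-KS_j+2s\norm{\sn u_j}_E^2\to\infty&&\text{if }\mu\le\mu_0\text{ in }U.
\end{align*}
Thus (iii) fails for every $t$.\hfill$\Box$

\medskip
\textbf{Proof of Proposition~\ref{prop:inner}.} Let $B\subseteq D$. In case (a) we have $\frac{\mu_0}\mu(\mu-\mu_0)\ge c_0\frac{\mu_0}{\beta_\mu}\chi_B$, and in case (b) we have $\mu-\mu_0\le-c_0\chi_B$. The first implications follow from Lemma~\ref{lem:mono} as above.

If $B\not\subseteq D^\bullet$, some access region $U$ is disjoint from $D$ and meets $B$. Apply Theorem~\ref{thm:loc} with $E=B\cap U$. Then $\inner{(\Lambda-\Lambda_0)g_j,g_j}\to0$ by Lemma~\ref{lem:mono}. The quadratic form of the test operator at $g_j$ tends to $-\infty$ in case (a) and to $+\infty$ in case (b). So the test inequality fails.\hfill$\Box$

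\section{Backgrounds that are not stratified}\label{sec:fail}

In this section $\mu_0$ is smooth in the open set under consideration. For $\zeta\in\mathbb C^3$ we set
\begin{equation}\label{eq:Theta}
\begin{gathered}
m=1/\mu_0,\qquad\ell=\nabla\log m,\qquad M=\nabla^2m,\qquad Q=\zeta\cdot M\zeta,\\
\Theta(x,\zeta)=(\zeta\times M\zeta)\cdot(2\nabla Q+Q\,\ell).
\end{gathered}
\end{equation}
Gradients are taken in $x$, and $\p_v=v\cdot\nabla$. The function $\Theta$ is a homogeneous quartic polynomial in $\zeta$ with smooth real coefficients. What matters is its restriction to the null cone
\[
\mathcal N=\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=0\}.
\]
The map $(s,t)\mapsto(s^2-t^2,\,\mathrm i(s^2+t^2),\,2st)$ parametrizes $\mathcal N$ and identifies its lines with the points of $\mathbb{CP}^1$. It turns a form of degree $d$ in $\zeta$ into a binary form of degree $2d$. In particular, a product of forms vanishes on $\mathcal N$ only if one of the factors does.

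We show that $\Theta$ vanishes on $\mathcal N$ only for stratified backgrounds, and that localization is impossible wherever it does not vanish.

\subsection{Vanishing of the obstruction}

\begin{prop}\label{prop:rigid}
Let $O$ be connected and open, with $\nabla m\ne0$ in $O$. If $\Theta=0$ on $O\times\mathcal N$, then $\mu_0$ is stratified in $O$.
\end{prop}

\begin{proof}
Write $\xi=\zeta\times M\zeta$.

\emph{Step 1: $M$ has a repeated eigenvalue everywhere.} Suppose instead that the eigenvalues $m_1,m_2,m_3$ are distinct in a non-empty open set, and fix a point in it. In an orthonormal eigenbasis, the zeros of $Q$ on $\mathcal N$ are given by
\[
(\zeta_1^2,\zeta_2^2,\zeta_3^2)\parallel(m_2-m_3,\ m_3-m_1,\ m_1-m_2).
\]
They form four distinct lines, which span $\mathbb C^3$. On these lines $\zeta$ and $M\zeta$ are linearly independent, and both $\zeta$ and $\xi$ are orthogonal to them. So $\xi$ is a non-zero multiple of $\zeta$ there. Consequently,
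\begin{equation}\label{eq:span}
v\cdot\xi=0\text{ for all }\zeta\in\mathcal N\quad\text{implies}\quad v=0\qquad(v\in\mathbb C^3).
\end{equation}
Moreover, $\Theta=0$ shows that the cubic form $T=\zeta\cdot\nabla Q$ vanishes on the four lines. As a binary quartic, $Q$ has four simple zeros, so it divides the binary sextic $T$. The quotient is a binary quadratic, and therefore
\[
T=(w\cdot\zeta)Q\ \text{ on }\mathcal N\quad\text{for some }w\in\mathbb C^3.
\]
Differentiate this identity in $\zeta$ along a tangent vector $a$ of $\mathcal N$. Since the third derivatives of $m$ are symmetric,
\begin{equation}\label{eq:tangent}
3\,a\cdot\nabla Q=(w\cdot a)Q+2(w\cdot\zeta)(M\zeta\cdot a)\qquad\text{whenever }\zeta\in\mathcal N,\ a\cdot\zeta=0 .
\end{equation}
For $a=\xi$ this gives $0=\Theta=Q\,\xi\cdot(\frac23w+\ell)$ on $\mathcal N$. By \eqref{eq:span}, $w=-\frac32\ell$.

Now fix $\zeta\in\mathcal N\setminus\{0\}$ and let the point vary. By \eqref{eq:tangent}, the vector $\nabla Q+\frac12Q\ell+(\ell\cdot\zeta)M\zeta$ is a multiple of $\zeta$. Multiplying it by $m^{1/2}$ and writing $h=\p_\zeta m$, so that $\nabla h=M\zeta$, we get
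\[
\zeta\times\bigl(\nabla(m^{1/2}Q)+m^{-1/2}h\nabla h\bigr)=0 .
\]
Taking the divergence yields $h\,\zeta\cdot(\nabla m\times\nabla h)=0$, that is, $(\nabla m\cdot\zeta)(\nabla m\cdot\xi)=0$. At each point this holds for all $\zeta\in\mathcal N$, so one of the two factors vanishes on $\mathcal N$. Either way $\nabla m=0$, because $\mathcal N$ spans $\mathbb C^3$ and by \eqref{eq:span}. This is a contradiction.

\emph{Step 2: the level surfaces are umbilic and parallel.} Let $\nu=\nabla m/\abs{\nabla m}$ and $P=I-\nu\otimes\nu$. We claim that in $O$
\begin{equation}\label{eq:umbilic}
\p_i\nu_j=HP_{ij},\qquad H=\tfrac12\nabla\cdot\nu .
\end{equation}
This is immediate where $M$ is a multiple of $I$. Near any other point, Step~1 gives $M=\alpha I+\beta\,n\otimes n$ with smooth $\alpha$, $\beta\ne0$ and a smooth unit field $n$. For $\zeta\in\mathcal N$ we then have
\[
Q=\beta(n\cdot\zeta)^2,\qquad\xi=\beta(n\cdot\zeta)\,\zeta\times n,\qquad
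\xi\cdot\nabla Q=\xi\cdot(\p_\zeta M)\zeta=\beta(n\cdot\zeta)\,\xi\cdot\p_\zeta n .
\]
Hence
\[
\Theta=\beta^2(n\cdot\zeta)^2\,(\zeta\times n)\cdot\bigl(2\p_\zeta n+(n\cdot\zeta)\ell\bigr).
\]
Take $\zeta=t+\mathrm in$ with a real unit vector $t\perp n$, and put $s=t\times n$ and $k=\p_nn$. The real and imaginary parts of $\Theta=0$ read $s\cdot\p_tn=0$ and $s\cdot(2k+\ell)=0$. The first equation says that every $t\perp n$ is an eigenvector of the linear map $t\mapsto\p_tn$ of $n^\perp$, which is therefore a multiple $\widetilde H$ of the identity. Thus, for all $v\in\R^3$,
\begin{equation}\label{eq:frame}
\p_vn=\widetilde H\bigl(v-(v\cdot n)n\bigr)+(v\cdot n)k,\qquad\nabla m=-2mk+(\p_nm)\,n .
\end{equation}

Fix a point, and let $s,t,e$ be constant orthonormal vectors with $e=n$ at that point. Differentiating the first formula in \eqref{eq:frame} gives there
\[
s\cdot\p_t\p_en=s\cdot\p_tk,\qquad s\cdot\p_e\p_tn=(t\cdot k)(s\cdot k).
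\]
So $s\cdot\p_tk=(t\cdot k)(s\cdot k)$. Differentiating the second formula, and using $\p_tm=-2m\,t\cdot k$, gives
\[
0=s\cdot Mt=4m(t\cdot k)(s\cdot k)-2m\,s\cdot\p_tk=2m(t\cdot k)(s\cdot k).
\]
This holds for every orthonormal basis $s,t$ of $n^\perp$, and $k\in n^\perp$. Hence $k=0$. Now \eqref{eq:frame} shows that $n=\pm\nu$ and proves \eqref{eq:umbilic}.

\emph{Step 3: integration.} Let $X=\nabla H+H^2\nu$. By \eqref{eq:umbilic}, the symmetry of $\p_l\p_i\nu_j$ in $l$ and $i$ amounts to $X_lP_{ij}=X_iP_{lj}$. Contracting $i$ with $j$ gives $2X=PX$, so $X=0$. Along every path, $H$ therefore solves a homogeneous linear ordinary differential equation. Since $O$ is connected, $H$ vanishes either everywhere or nowhere. In the first case $\nu$ is constant. In the second case
\[
\nabla(\nu/H)=P+\nu\otimes\nu=I,
\]
so $\nu/H=x-c$ for some $c$. As $\nabla\mu_0$ is parallel to $\nu$, the proof is complete.
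\end{proof}

\subsection{A Hartogs-type estimate}

Let $\mathcal Lu=\nabla\cdot(2\mu_0\sn u)$. This is an elliptic system.

\begin{prop}\label{prop:hartogs}
Let $\mu_0$ be smooth in an open set $O\subseteq\Omega$, let $x_0\in O$, and suppose that $\Theta(x_0,\cdot)$ does not vanish identically on $\mathcal N$. Then $O$ contains an open ball $B_1$ centered at $x_0$ and solid tori $C_1,C_2\in\mathcal A$, all three pairwise disjoint, with the following property. For $C\in\{C_1,C_2\}$,
\begin{equation}\label{eq:hartogs}
\norm{\sn u}_{B_1}\le K\bigl(\norm F_O+\norm{\nabla\cdot u}_O+\norm{\sn u}_C\bigr)
\end{equation}
whenever $u\in H^1(O)^3$ and $F\in L^2(O)^{3\times3}$ satisfy $\mathcal Lu=\nabla\cdot F$ in $O$.
\end{prop}

\begin{proof}
All differential operators below have smooth coefficients. We write $Pu\equiv P'u$ if there are differential operators $A$ and $A'$ such that
\[
Pu-P'u=A\,\mathcal Lu+A'(\nabla\cdot u)\quad\text{for all distributions }u.
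\]
This relation is preserved when a differential operator is applied to both sides. The symbol $\mathcal O_ku$ stands for some operator of order at most $k$ applied to $u$.

\emph{Step 1: compatibility conditions.} Since $m\mathcal Lu=\Delta u+\nabla(\nabla\cdot u)-2(\sn u)\ell$, we have
\begin{equation}\label{eq:c1}
\Delta u\equiv2(\sn u)\ell .
\end{equation}
Taking the divergence and using \eqref{eq:c1} once more,
\[
0\equiv2\sn u:\nabla\ell+\ell\cdot\Delta u\equiv2\sn u:(\nabla\ell+\ell\otimes\ell)=\tfrac2m\,M:\nabla u .
\]
Apply $\Delta$ to $M:\nabla u\equiv0$ and substitute \eqref{eq:c1}. This gives
\[
2(\p_kM_{ij})\,\p_k\p_iu_j+M_{ij}\ell_k\,\p_i(\p_ju_k+\p_ku_j)\equiv\mathcal O_1u .
\]
We now have three scalar operators, of orders $1$, $1$ and $2$, that are equivalent to zero. With $\p$ replaced by $\zeta$, their principal parts are the rows
\[
\zeta,\qquad M\zeta,\qquad2\nabla Q+Q\,\ell+(\ell\cdot\zeta)M\zeta .
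\]
The determinant of this matrix is $\Theta$. Composing with the differential operator given by the adjugate matrix, we obtain
\begin{equation}\label{eq:c2}
\Theta(x,\p)u\equiv\mathcal O_3u ,
\end{equation}
where $\Theta(x,\p)$ acts on each component of $u$.

\emph{Step 2: an elliptic system on parallel planes.} The zeros of $\Theta(x_0,\cdot)$ on $\mathcal N$ form finitely many lines $\mathbb C\zeta$. Choose a real unit vector $e$ outside the finitely many planes spanned by the corresponding $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Use orthonormal coordinates $(y,z)\in\R^2\times\R$ centered at $x_0$, with the $z$-axis along $e$, and write $\zeta=(\eta,\tau)$. Modulo $\zeta\cdot\zeta=\eta\cdot\eta+\tau^2$ we have
\[
\Theta=\Theta_0(x,\eta)+\tau\Theta_1(x,\eta),\qquad
(\Theta_0-\tau\Theta_1)\Theta=R(x,\eta):=\Theta_0^2+(\eta\cdot\eta)\Theta_1^2 ,
\]
with real forms $\Theta_0$ and $\Theta_1$ of degrees $4$ and $3$. For real $\eta\ne0$, the vector $(\eta,\mathrm i\abs\eta)$ lies in $\mathcal N$ and its imaginary part is parallel to $e$. By the choice of $e$,
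\begin{equation}\label{eq:Rpos}
R(x_0,\eta)=\bigl|\Theta\bigl(x_0,(\eta,\mathrm i\abs\eta)\bigr)\bigr|^2>0 .
\end{equation}
From \eqref{eq:c1} and \eqref{eq:c2} we get $R(x,\p_y)u\equiv\mathcal O_7u$. Hence $V=(u,\p_{y_1}u,\p_{y_2}u,\p_zu)$ satisfies $R(x,\p_y)V\equiv\mathcal O_8u$.

By \eqref{eq:c1}, $\p_z^2u\equiv-\Delta_yu+\mathcal O_1u$. Repeated use of this relation turns any $\mathcal O_8u$ into a sum of $y$-derivatives of $u$ of order at most $8$ and of $\p_zu$ of order at most $7$, with smooth coefficients. All of these are $y$-derivatives of $V$ of order at most $7$. Therefore
\begin{equation}\label{eq:T}
\mathcal TV\equiv0 ,
\end{equation}
where $\mathcal T$ is a $12\times12$ system of order $8$ that contains \emph{only $y$-derivatives} and has principal part $R(x,\p_y)I$.

\emph{Step 3: the transposed equation.} Let $\Sigma=\{\abs y<r\}$. For fixed $z$, write the transpose $\mathcal T^\top$ in divergence form and freeze its leading coefficients at $x_0$. By \eqref{eq:Rpos}, Plancherel's theorem and Poincar\'e's inequality,
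\[
\int_\Sigma\mathcal T^\top Y\cdot Y\di y\ge(c_1-Kr)\norm{\nabla_y^4Y}_\Sigma^2,\qquad Y\in C_c^\infty(\Sigma)^{12},\quad\abs z\le r,
\]
with $c_1>0$ and $K$ independent of small $r$. Fix $r$ so small that $Kr<c_1$ and that the ball of radius $2r$ around $x_0$ lies in $O$. Define
\[
Z=\{\abs y<\tfrac r5,\ \abs z<r\},\qquad
C_i=\{\tfrac{(2i-1)r}5\le\abs y\le\tfrac{2ir}5,\ \abs z\le r\},\quad i=1,2,
\]
and choose balls $B_1\Subset B_2\Subset Z$ centered at $x_0$. The solid tori $C_1$ and $C_2$ belong to $\mathcal A$. Let $C$ be one of them.

Given $\Phi\in C_c^\infty(Z)^{12}$, the Lax--Milgram theorem yields for each $\abs z<r$ a unique $Y(\cdot,z)\in H_0^4(\Sigma)^{12}$ with $\mathcal T^\top Y=\Phi$. It depends smoothly on $z$ and vanishes for $\abs z$ close to $r$. Interior regularity in $y$, applied successively to the $z$-derivatives of the equation, shows that $Y$ is smooth in $\Sigma\times(-r,r)$.

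Let $\chi(y)$ be a smooth cutoff that equals $1$ up to the inner radius of $C$ and vanishes beyond its outer radius. Then $\chi Y$ is a test function, and $[\mathcal T^\top,\chi]Y$ is supported in $C$. Thus
\[
\int V\cdot\Phi\di x=(\mathcal TV)(\chi Y)-\int_CV\cdot[\mathcal T^\top,\chi]Y\di x .
\]
By \eqref{eq:T}, the distribution $\mathcal TV$ is a combination of derivatives of $F$ and $\nabla\cdot u$. It follows that
\[
\Bigl|\int V\cdot\Phi\di x\Bigr|\le K_\Phi\,S,\qquad S=\norm F_O+\norm{\nabla\cdot u}_O+\norm u_{H^1(C)},
\]
where $K_\Phi$ does not depend on $u$ or $F$.

\emph{Step 4: conclusion.} Apply the Banach--Steinhaus theorem on the Fr\'echet space of test functions supported in $\overline{B_2}$. It gives $k$ and $K$, independent of $u$ and $F$, such that $\norm u_{H^{-k}(B_2)}\le KS$. By \eqref{eq:interior} for $\mathcal L$, we get $\norm u_{H^1(B_1)}\le KS$.

Finally, subtracting a rigid motion from $u$ changes neither the hypothesis nor \eqref{eq:hartogs}. By Korn's inequality on the interior of $C$, we may thus assume that $\norm u_{H^1(C)}\le K\norm{\sn u}_C$. This proves \eqref{eq:hartogs}.
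\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}

By Proposition~\ref{prop:rigid}, there is a point $x_0\in O$ at which $\Theta$ does not vanish identically on $\mathcal N$. Take $B_1$, $C_1$ and $C_2$ from Proposition~\ref{prop:hartogs}, and let $B$ be a smaller closed ball concentric with $B_1$. Fix $C\in\{C_1,C_2\}$ and put
\[
S_g=\norm{\nabla\cdot u_g}_\Omega^2+\norm{\sn u_g}_C^2 .
\]

The background solution satisfies $\mathcal Lu_g=\nabla\cdot F$ with $F=-\lambda_0(\nabla\cdot u_g)I$. So \eqref{eq:hartogs} gives $\norm{\sn u_g}_{B_1}^2\le KS_g$. In $B_1$, the field $u_g$ solves a Lam\'e system with smooth coefficients. Korn's inequality, \eqref{eq:interior} and the Sobolev embedding then give $\sup_B\abs{\sn u_g}\le K\norm{\sn u_g}_{B_1}$. This proves \eqref{eq:noloc}.

If $D\subseteq B$, then Lemma~\ref{lem:mono} and \eqref{eq:noloc} show that $\abs{\inner{(\Lambda-\Lambda_0)g,g}}$ is at most a constant times $S_g$. This is condition (iii), and (a) follows.

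Under the hypotheses of (b), with $K$ from \eqref{eq:noloc}, Lemma~\ref{lem:mono} gives
\begin{align*}
\inner{(\Lambda-\Lambda_0-\DL_C^+)g,g}
&\ge\int_\Omega(\beta_\lambda-\lambda)\abs{\nabla\cdot u_g}^2+2\bigl((\beta_\mu-\mu_0)\chi_C-\abs{\mu-\mu_0}\bigr)\abs{\sn u_g}^2\di x\\
&\ge(\delta-2K\varepsilon)S_g
\end{align*}
and
\begin{align*}
\inner{(\DL_C^--\Lambda+\Lambda_0)g,g}
&\ge\int_\Omega\lambda_0^2\bigl(\tfrac1{\alpha_\lambda}-\tfrac1\lambda\bigr)\abs{\nabla\cdot u_g}^2
+2\bigl(\tfrac{\mu_0}{\alpha_\mu}(\mu_0-\alpha_\mu)\chi_C-\tfrac{\mu_0}\mu\abs{\mu-\mu_0}\bigr)\abs{\sn u_g}^2\di x\\
&\ge\Bigl(\delta\min\bigl\{1,\tfrac{\lambda_0^2}{\alpha_\lambda\beta_\lambda}\bigr\}-2K\tfrac{\beta_\mu}{\alpha_\mu}\varepsilon\Bigr)S_g .
\end{align*}
Both lower bounds are non-negative when $\varepsilon$ is small enough. This is condition (ii).\hfill$\Box$

\begin{rem}
The failure is not caused by linearization. Consider the extreme pairs
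\[
\bigl(\beta_\lambda,\ \mu_0+(\beta_\mu-\mu_0)\chi_C\bigr)\quad\text{and}\quad\bigl(\alpha_\lambda,\ \mu_0+(\alpha_\mu-\mu_0)\chi_C\bigr),
\]
with ND maps $\Lambda_C^+$ and $\Lambda_C^-$. Their solutions satisfy $\mathcal Lu=\nabla\cdot F$ with $\abs F\le K(\abs{\nabla\cdot u}+\chi_C\abs{\sn u})$, and their coefficients are smooth in $B_1$. So these solutions obey \eqref{eq:noloc} as well. Using the two pairs as references in Lemma~\ref{lem:mono}, the computation above gives $\Lambda_C^-\ge\Lambda\ge\Lambda_C^+$ under the hypotheses of Theorem~\ref{thm:fail}(b), possibly with a smaller $\varepsilon$.
\end{rem}

\end{document}
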